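# Line defects and 5d instanton partition functions of SO(N) and Sp(N) theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Tong–Wong line defects in five-dimensional $\mathcal N=1$ $SO(N)$ and $Sp(N)$ gauge theories with fundamental matter, in a general Omega background. We prove at every instanton number that the defect partition function is a finite Laurent polynomial in the defect fugacity for $SO(N)$, and such a polynomial plus one explicit rational term for $Sp(N)$. This settles the polynomiality conjecture of Haouzi and Oh for these theories. The refined *qq*-characters, known so far as infinite series, are written with two terms. We also determine all poles and residues for any number of defects.

## 1 Introduction

The ADHM construction of instantons [1] is realized in string theory by D0-branes bound to D4-branes [2], and an orientifold plane turns it into the construction for orthogonal or symplectic groups. Tong and Wong [3] extended the D0-brane quantum mechanics (QM) by a D4′-brane, which inserts a line of heavy fermions into the 5d theory. The Fock space of these fermions consists of the anti-symmetric tensor representations [4]. The partition function $Z^{1d/5d}(x)$ should therefore be a finite polynomial in the fermion fugacity $x$, with Wilson loops as coefficients.

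Kim [5] proved this for $U(N)$ SQCD and $\mathcal N=1^*$ theories, and asked about the other classical groups. The $U(N)$ statement is the regularity of Nekrasov's *qq*-character [6], which has also been studied algebraically [7] and geometrically [8]. These treatments rest on Young diagrams or on a resolution of the instanton moduli space. Neither is available for $SO(N)$ and $Sp(N)$ at general $\epsilon_{1,2}$.

Haouzi and Oh [9] wrote the $SO(N)$ and $Sp(N)$ partition functions as infinite series of $\mathcal Y$-operators and conjectured polynomiality; see also [10]. Nawata, Zhang and Zhu [11] treated the pure theories in the unrefined limit $\epsilon_1+\epsilon_2=0$, where Young diagrams reappear. Given that classification of poles, they showed pole cancellation for $SO(N)$. For $Sp(N)$ they found a spurious rational term, and checked up to six instantons, for $N\le3$, that the remainder is a polynomial. The recent study [12] still has closed forms only in the unrefined limit.

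In this note we solve the refined problem for any rank, any number of flavors and all instanton numbers. For $SO(N)$ we prove that $Z^{1d/5d}(x)$ is a Laurent polynomial in $x^{1/2}$. For $Sp(N)$ we prove that

$$
Z^{1d/5d}(x)=T(x)+\frac{\mathfrak q Z}{2}\sum_{\sigma=\pm1}\frac{\sigma^{N+1}P(\sigma)}{x+x^{-1}-\sigma(t+t^{-1})}\,,\tag{1.1}
$$

where $T$ is a Laurent polynomial, $Z$ is the instanton partition function without the defect, $t=e^{-\epsilon_+}$, and $P$ is the matter polynomial defined in Section 3. In both cases we obtain a two-term *qq*-character (3.10) and a formula (4.6) for the Wilson loops. Section 6 extends the results to any number of defects.

The proof does not classify the poles of the instanton integral. We keep it as an integral over the compact ADHM gauge group, as in [13], and follow it while $x$ moves through the complex plane. A related contour derivation of the $U(N)$ *qq*-character appears in [14]. Adjoint and other rank-two tensor matter, which the conjecture of [9] also covers, is not treated here.

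## 2 ADHM with Wilson Lines

Let $V$ be the defining representation of the 5d gauge group $G$, of dimension $n$, and let there be $N_f$ fundamental hypermultiplets. The $k$-instanton QM has gauge group $\hat G_k$, with defining representation $K$ and adjoint representation $\mathfrak g$. The ADHM matrices lie in a representation $B$. These data, and three integers $\delta,h,b$ used below, are as follows.

| $G$ | $n$ | $\hat G_k$ | $\dim K$ | $\mathfrak g$ | $B$ | $\delta$ | $h$ | $b$ |
|---|---|---|---|---|---|---|---|---|
| $SO(N)$ | $N$ | $Sp(k)$ | $2k$ | $S^2K$ | $\Lambda^2K$ | $1$ | $N-2$ | $N-4-N_f$ |
| $Sp(N)$ | $2N$ | $O(k)$ | $k$ | $\Lambda^2K$ | $S^2K$ | $2$ | $N+1$ | $2N+4-N_f$ |

In $\mathcal N=2$ language the QM has a vector multiplet, a Fermi multiplet in $\mathfrak g$, two chirals in $B$, a chiral in $K\otimes V$, and one Fermi multiplet in $K$ per flavor [13,15,16].

A line defect of mass $M$ adds a twisted hypermultiplet (two chirals) in $K$, two Fermi multiplets in $K$, and the fermions $\chi$ in $V$ [3,9,17]. With $x=e^M$, counting excitations of $\chi$ leads one to expect

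$$
Z^{1d/5d}(x)=Z\sum_{j=0}^n(-1)^jx^{n/2-j}\,\mathcal W_{j}\,,\tag{2.1}
$$

where $\mathcal W_j$ is the normalized Wilson loop in $\Lambda^jV$. We omit the perturbative factor of the 5d theory, which does not depend on $x$.

## 3 Partition functions

Write $p=e^{-\epsilon_1}=tu$ and $q=e^{-\epsilon_2}=t/u$, so that $t=e^{-\epsilon_+}$ with $\epsilon_+=(\epsilon_1+\epsilon_2)/2$. Let $a_1,\dots,a_n$ be the eigenvalues of the gauge holonomy in $V$. They are closed under inversion and have product $1$. We take $0<t<1$, $t<|u|<1/t$ and $|a_i|=1$, with values otherwise generic. Our results are identities of rational functions, so they extend beyond this range.

For $g\in\hat G_k$, $\det f(g)$ is the product of $f$ over the eigenvalues of $g$ in $K$. A sign $\pm$ in an exponent means the product over both signs. All statements are made order by order in the instanton fugacity $\mathfrak q$.

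Up to a sign convention for $\mathfrak q$, the partition function without the defect is $Z=\langle1\rangle$, where

$$
\langle\mathcal O\rangle=\sum_{k\ge0}\mathfrak q^k\int_{\hat G_k}dg\,\mu_k(g)\,\mathcal O(g),\qquad
\mu_k=\frac{t^{kh}\,\det P(g)\,\det_{\mathfrak g}(1-t^2g)}{\det_B(1-pg)\det_B(1-qg)\prod_i\det(1-ta_ig)}\,.\tag{3.1}
$$

Here $dg$ is the normalized Haar measure and

$$P(z)=z^{\theta/\pi}\prod_{f=1}^{N_f}\big(w_f^{1/2}-w_f^{-1/2}z\big),$$

with flavor fugacities $w_f$. The discrete angle $\theta\in\{0,\pi\}$ matters only for $Sp(N)$. For use in Section 6, we allow $P$ in this section to be any rational function without poles on the unit circle.

The defect multiplets contribute

$$
\mathcal Y(x)=A(x)\det S(g/x),\qquad A(x)=x^{n/2}\prod_{i=1}^n(1-a_i/x),\qquad S(y)=\frac{(1-uy)(1-y/u)}{(1-ty)(1-y/t)}\,.\tag{3.2}
$$

We will use

$$
S(1/y)=S(y),\qquad \mathcal Y(1/x)=(-1)^n\mathcal Y(x),\qquad
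\operatorname*{Res}_{y=1/t}\frac{S\,dy}{y}=-\operatorname*{Res}_{y=t}\frac{S\,dy}{y}=\gamma\equiv\frac{(1-p)(1-q)}{1-t^2}\,.\tag{3.3}
$$

The poles of $\mathcal Y$ lie on the circles $|x|=t^{\pm1}$, and its zeros lie strictly between them. The average of $\mathcal Y(x)$ thus defines a holomorphic function $\langle\mathcal Y(x)\rangle_{\rm out}$ on $|x|>1/t$ and a different one, $\langle\mathcal Y(x)\rangle_{\rm mid}$, on $t<|x|<1/t$. The average of $1/\mathcal Y(x)$ is holomorphic on $|x|\ge1/t$ and on $|x|\le t$.

By the Molien–Weyl formula, each average we meet is a finite combination of Hilbert series of finitely generated modules of covariants. In each region it is therefore a rational function of the fugacities, apart from overall half-integer powers such as $x^{n/2}$.

**The contour.** The Jeffrey–Kirwan (JK) prescription encloses the defect pole at $z=x/t$ but not the one at $z=tx$, which no circle can do. As in [16], we give the twisted hypermultiplet its own fugacity $s$:

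$$
S_s(y)=\frac{(1-sp/y)(1-sq/y)}{(1-s/y)(1-1/(sy))}\,,\qquad S_{1/t}=S\,.\tag{3.4}
$$

We then define

$$
Z^{1d/5d}(x)=\lim_{s\to1/t}\big\langle A(x)\det S_s(g/x)\big\rangle\,.\tag{3.5}
$$

The average is computed for $0<s<1$ and $s<|x|<1/s$, and then continued as a rational function. Some regulator is needed, because at $s=1/t$ there are poles whose charges do not lie in a half-space, where the JK residue is undefined. An example is $(z_1,z_2,z_3)=(x/t,\,ux,\,tx)$. We show below that the limit exists and is unchanged if the numerator of (3.4) is left undeformed.

The integrand falls off as $|z|^{-b}$ in each eigenvalue. For $b>0$ the average in (3.5) is the JK residue, for the following reason. On each component of $\hat G_k$, the integrand is a sum of terms $z^m/\prod_c(1-\omega_cz^{Q_c})$ with $|\omega_c|<1$, and we may perturb the $\omega_c$ to be generic. The fall-off implies that, for a small generic vector $\eta$, we can write $m+\eta=\sum_c\tau_cQ_c$ with $0<\tau_c<1$. The torus integral of the term is $\sum\omega^l$, summed over integer vectors $l$ with $\sum_cl_cQ_c=-m$ and $l_c+\tau_c\ge0$.

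These are the lattice points of a polyhedron whose vertices correspond to the bases of charges having $\eta$ in their cone. Brion's theorem [18] states that the generating function of such lattice points is the sum of those of the vertex cones. In a vertex cone the inequalities for the basis charges are dropped, and the sum over their $l_c$ gives the residues at $\omega_cz^{Q_c}=1$. This is the JK rule. For $b\le0$, (3.5) also includes contributions from infinity, and we keep it as the definition.

**Crossing the unit circle.** An element of $\hat G_k$ has $r$ free pairs of eigenvalues $z_I,z_I^{-1}$. For $O(k)$ it also has a fixed set of eigenvalues, which is $\emptyset$, $\{1\}$, $\{-1\}$ or $\{1,-1\}$. For a given fixed set, the normalization in Weyl's integration formula is a constant times $1/(2^rr!)$.

Now let $g=g'\oplus{\rm diag}(z,1/z)$ with $g'\in\hat G_{k-\delta}$. The new pair multiplies the Weyl density by $\det(1-z^{\pm1}g')$, and for $Sp(k)$ also by $(1-z^{\pm2})$. The characters decompose as

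$$
S^2K=S^2K'+(z+z^{-1})K'+1+z^2+z^{-2},\qquad \Lambda^2K=\Lambda^2K'+(z+z^{-1})K'+1 .
$$

The terms linear in $K'$, together with the Weyl density, give

$$
\det\frac{(1-z^{\pm1}g')(1-t^2z^{\pm1}g')}{(1-pz^{\pm1}g')(1-qz^{\pm1}g')}=\frac{1}{\det S(g'/(tz))\,\det S(tg'/z)}\,.
$$

The term $1$ gives $1/\gamma$, and $\prod_i(1-ta_iz^{\pm1})=(-t)^nA(tz)A(z/t)$. Altogether, the product of the Weyl density and $\mu$ is multiplied by

$$
\frac{\nu(z)}{\gamma\,\mathcal Y(tz)\,\mathcal Y(z/t)}\,,\tag{3.6}
$$

where $\mathcal Y$ is evaluated on $g'$ and

$$
\nu(z)=\nu(1/z)=P(z)P(1/z)\times\begin{cases}(-1)^Nt^{-2}(1-z^{\pm2})(1-t^2z^{\pm2})&SO(N),\\[2pt] t^2\big/\big[(1-pz^{\pm2})(1-qz^{\pm2})\big]&Sp(N).\end{cases}\tag{3.7}
$$

Let $f(z)$ be a rational function that also depends on $x$. Suppose that, for $x$ near $x_0$, its only pole near the unit circle is a simple pole at $z_0={\rm const}\cdot x$, with $|z_0|=1$ and $z_0\ne\pm1$ at $x=x_0$. Write $\langle\det f\rangle_<$ and $\langle\det f\rangle_>$ for the averages with $|z_0|<1$ and $|z_0|>1$. We claim that both continue holomorphically to $x_0$, and that

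$$
\langle\det f\rangle_<-\langle\det f\rangle_>=\mathfrak q^\delta\,\frac{\nu(z_0)f(1/z_0)}{\gamma}\,\operatorname*{Res}_{z=z_0}\frac{f\,dz}{z}\,\left\langle\frac{\det f}{\mathcal Y(tz_0)\,\mathcal Y(z_0/t)}\right\rangle .\tag{3.8}
$$

To prove this, note that near the torus the integrand has only simple poles at $z_I=z_0$ and $z_I=1/z_0$. The fixed eigenvalues cause no singularity, since $z_0\neq\pm1$. Deform the unit circle slightly to a curve $\Gamma_<$ that has $z_0$ inside and $1/z_0$ outside for all $x$ near $x_0$, and to a curve $\Gamma_>$ with the opposite property. Integration over $\Gamma_<^r$ and $\Gamma_>^r$ gives the two continuations.

The difference $\Gamma_<-\Gamma_>$ is a small circle around $z_0$ minus one around $1/z_0$. Once a residue is taken in one variable, the Weyl factor $\det(1-z_0^{\pm1}g')$ cancels both poles in every other variable. So at most one variable lies on a small circle, and the others can return to the unit circle. By the symmetry under permutations and $z_I\to1/z_I$, the $2r$ resulting terms are equal, and they turn $1/(2^rr!)$ into $1/(2^{r-1}(r-1)!)$. Inserting (3.6) gives (3.8).

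**Evaluation at large $x$.** Apply (3.8) to $f=S_s(z/x)$ as $|x|$ grows through $1/s$, with $z_0=sx$. We have

$$
\operatorname*{Res}_{y=s}\frac{S_s\,dy}{y}=\frac{(1-p)(1-q)}{1-s^{-2}}\,,\qquad \frac{S_s(y)}{S(y/(ts))}=\frac{1-t^2s/y}{1-1/(sy)}\,.\tag{3.9}
$$

The second identity shows that no further pole meets the unit circle as $|x|$ increases. For sufficiently large $|x|$, both resulting integrands remain regular while $s$ is raised to $1/t$. There the two expressions in (3.9) become $\gamma$ and $1$. Hence the limit (3.5) exists, and

$$
\boxed{\;Z^{1d/5d}(x)=\langle\mathcal Y(x)\rangle_{\rm out}+\mathfrak q^\delta\,c(x)\left\langle\frac1{\mathcal Y(x/t^2)}\right\rangle,\qquad |x|>1/t,\;}\tag{3.10}
$$

with $c(x)=\nu(x/t)\,S(x^2/t)$. In terms of ${\rm sh}\,\alpha=2\sinh\frac\alpha2$,

$$
\begin{aligned}
c_{SO}&=(-1)^NP(x/t)P(t/x)\;{\rm sh}(2M+\epsilon_1)\,{\rm sh}(2M+\epsilon_2)\,{\rm sh}(2M+2\epsilon_+)\,{\rm sh}(2M+4\epsilon_+),\\[2pt]
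c_{Sp}&=\frac{P(x/t)P(t/x)}{{\rm sh}(2M)\,{\rm sh}(2M+2\epsilon_+)\,{\rm sh}(2M+2\epsilon_++\epsilon_1)\,{\rm sh}(2M+2\epsilon_++\epsilon_2)}\,.
\end{aligned}\tag{3.11}
$$

At $\epsilon_+=0$ and $P=1$ these reduce, up to the sign of $\mathfrak q$, to the coefficients in [11]. There is no conflict with the infinite series of [9]. The $\mathcal Y$-average used there keeps only the poles independent of $x$, whereas the group average also encloses poles of order $1/x$.

**Independence of the regulator.** Replace $sp,sq$ in (3.4) by $\alpha,\beta$, where $\alpha-sp$ and $\beta-sq$ are $O(1-st)$. This includes the undeformed numerator. As $|x|$ grows, (3.8) must now be applied repeatedly.

Suppose that residues have been taken at $z_\square=sxp^iq^j$ for the boxes $(i,j)$ of a Young diagram, with $i,j\ge0$. Induction on the number of boxes gives the standard identity

$$
\frac1{1-sx/z}\prod_\square\frac1{S(z/(tz_\square))}=\frac{\prod_{\rm removable}(1-t^2z_\square/z)}{\prod_{\rm addable}(1-z_\square/z)}\,.
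$$

The other $x$-dependent poles, at $z=x/s$, $z_\square/p$ and $z_\square/q$, are outside the circle and moving away. Only the simple pole of an addable box can cross next, so the terms are labeled by Young diagrams.

At large $x$, the only factor that diverges as $s\to1/t$ is $(1-(st)^{-2})^{-1}$, from the box $(1,1)$. The boxes $(1,0)$ and $(0,1)$ supply the vanishing factors $1-\alpha/(sp)$ and $1-\beta/(sq)$. A diagram containing $(1,1)$ contains both of these. Every diagram with more than one box is therefore $O(1-st)$, and we recover (3.10).

## 4 $\mathcal N=1$ $SO(N)$ theories

We first continue (3.10) into the annulus $t<|x|<1/t$. This step holds for both gauge groups. From now on we assume that $P$ has no pole in $t^2\le|z|\le t^{-2}$.

Apply (3.8) to $f=S(z/x)$ at $|x|=1/t$, with $z_0=tx$. The residue is $-\gamma$, the factor $A(x)\det f$ cancels $\mathcal Y(z_0/t)$, and $\nu(tx)S(tx^2)=c(1/x)$. Hence

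$$
\langle\mathcal Y(x)\rangle_{\rm out}=\langle\mathcal Y(x)\rangle_{\rm mid}+\mathfrak q^\delta c(1/x)\left\langle\frac1{\mathcal Y(t^2x)}\right\rangle .\tag{4.1}
$$

In the annulus we therefore have

$$
Z^{1d/5d}(x)=\langle\mathcal Y(x)\rangle_{\rm mid}+\mathfrak q^\delta c(x)\left\langle\frac1{\mathcal Y(x/t^2)}\right\rangle+\mathfrak q^\delta c(1/x)\left\langle\frac1{\mathcal Y(t^2x)}\right\rangle .\tag{4.2}
$$

All three averages are holomorphic there, since $|x/t^2|>1/t$ and $|t^2x|<t$. By (3.3), this expression also shows that

$$
Z^{1d/5d}(1/x)=(-1)^nZ^{1d/5d}(x)\,.\tag{4.3}
$$

The argument for (3.8) shows that (3.10) is regular on the circle $|x|=1/t$, except possibly at $x=\pm1/t$. By (4.3), the circle $|x|=t$ is regular except possibly at $x=\pm t$. These four points, and the poles of $c(x)$ and $c(1/x)$ in the open annulus, are thus the only possible singularities in the closed annulus.

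Now take $G=SO(N)$. Then $c$ has no poles in the annulus, and by (4.3) it remains to examine $x=\sigma/t$ with $\sigma=\pm1$. The second term of (3.10) is regular there. In the first term put $y=\sigma/(tx)$ and let $y\to1$ from below. The coefficient of $\mathfrak q^k$ is

$$
\int_{\hat G_k}\frac{dg}{\det(1-\sigma yg)}\,F_x(g),\qquad F_x(g)=\mu_k(g)A(x)\,\frac{\det(1-ug/x)\det(1-g/(ux))}{\det(1-tg/x)}\,,\tag{4.4}
$$

and $F_x(g)$ is continuous in $(x,g)$ up to $y=1$.

For $0\le y<1$ the measure $dg/\det(1-\sigma yg)$ is positive. Its total mass is $1$, because $S^lK$ has no $Sp(k)$ invariants for $l>0$. So (4.4) stays bounded as $y\to1$. Being rational, it has no pole at $x=\sigma/t$. The partition function is thus regular in the whole closed annulus.

For the physical $P$, which is a polynomial, (3.10) is regular for $|x|>1/t$, and (4.3) covers $|x|<t$. The rational function $x^{N/2}Z^{1d/5d}(x)$ has no pole in $\mathbb C^*$. **The $SO(N)$ partition function is therefore a finite Laurent polynomial at every instanton number.**

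The degree and the coefficients follow from the asymptotics. Let $\mathcal E=V+(u+u^{-1}-t-t^{-1})K$ be the universal bundle. At large $x$,

$$
\mathcal Y(x)=x^{n/2}\sum_{j\ge0}(-x)^{-j}\,{\rm Ch}\,\Lambda^j\mathcal E,\qquad \frac1{\mathcal Y(x)}=x^{-n/2}\sum_{j\ge0}x^{-j}\,{\rm Ch}\,S^j\mathcal E\,.\tag{4.5}
$$

By (3.11), the second term of (3.10) is $O(x^{n/2-b})$. With (4.3), the exponents of the polynomial are at most $\max(n/2,\,n/2-b)$ in absolute value. For $b\ge0$ it has exactly the form (2.1), with $\mathcal W_{n-j}=\mathcal W_j$ and

$$
Z\,\mathcal W_j=\langle{\rm Ch}\,\Lambda^j\mathcal E\rangle+(-1)^j\mathfrak q^\delta\left.c(x)\left\langle\frac1{\mathcal Y(x/t^2)}\right\rangle\right|_{x^{n/2-j}},\qquad 0\le j\le n/2\,.\tag{4.6}
$$

The last term is the indicated coefficient of the expansion at large $x$. It vanishes for $j<b$. In that range the defect gives the same Wilson loops as the Chern character insertion used in [12,19], and beyond it (4.6) gives the exact difference. For example, pure $SO(N)$ with $5\le N\le8$ has

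$$\mathcal W_{N-4}=\langle{\rm Ch}\,\Lambda^{N-4}\mathcal E\rangle/Z+\mathfrak q\,t^{N-4}.$$

## 5 $\mathcal N=1$ $Sp(N)$ theories

We can use (4.2)–(4.4) unchanged, but $c$ now has poles. By (3.11) they are at $x^2=1,\ t^2,\ t^2p,\ t^2q$. In the open annulus, the terms of (4.2) are therefore singular only at $x=\pm1$, and at most simply. A function invariant under $x\to1/x$ cannot have a simple pole at a fixed point of that map. By (4.3), these poles cancel.

The points $x=\sigma/t$ are true poles. To compute their residues we use the following limit, valid for any continuous class function $F$ on $O(k)$ with $k\ge1$:

$$
\lim_{y\to1^-}\int_{O(k)}dg\,\frac{1-y^2}{\det(1-\sigma yg)}\,F(g)=\int_{O(k-1)}dg'\,F(g'\oplus\sigma)\,.\tag{5.1}
$$

The substitution $g\to\sigma g$ reduces the proof to $\sigma=1$. The kernel is then $\sum_ly^l\,{\rm Ch}\,H_l$, where $H_l$ is the space of harmonic polynomials of degree $l$. If $F$ is the character of an irreducible representation $R$, the left side is the multiplicity of $R$ in $\bigoplus_lH_l=L^2(S^{k-1})$. By Frobenius reciprocity this is the dimension of the space of $O(k-1)$ invariants in $R$, which is the right side. The kernels are positive and have total mass $1$, so (5.1) extends to all continuous class functions by uniform approximation.

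Since $F_x\to F_{\sigma/t}$ uniformly, we may apply (5.1) to (4.4). For $g=g'\oplus\sigma$ we have $\Lambda^2K=\Lambda^2K'+\sigma K'$ and $S^2K=S^2K'+\sigma K'+1$, so

$$
\frac{\mu_k(g'\oplus\sigma)}{\mu_{k-1}(g')}=\frac{t^{N+1}P(\sigma)}{(1-p)(1-q)\prod_i(1-\sigma ta_i)}\;\frac{\det(1-\sigma t^2g')}{\det(1-\sigma pg')\det(1-\sigma qg')}\,.
$$

At $x=\sigma/t$, the remaining factors of $F_x$ are

$$
\Big(\frac\sigma t\Big)^N\prod_i(1-\sigma ta_i)\;\frac{(1-p)(1-q)}{1-t^2}\;\frac{\det(1-\sigma pg')\det(1-\sigma qg')}{\det(1-\sigma t^2g')}\,.
$$

In the product, all the determinants and all the factors involving $a_i$ cancel. What is left is a constant times the measure $\mu_{k-1}$. Summing over $k$ gives

$$
\lim_{x\to\sigma/t}\Big(1-\frac1{t^2x^2}\Big)Z^{1d/5d}(x)=\mathfrak q\,Z\,\frac{\sigma^N\,t\,P(\sigma)}{1-t^2}\,.\tag{5.2}
$$

As the function is rational, this finite limit along a ray shows that the pole is at most simple, and it fixes the residue.

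The rational term in (1.1) is invariant under $x\to1/x$ and obeys the same relation (5.2). Subtracting it removes the poles at $x=\sigma/t$, and by (4.3) also those at $x=\sigma t$. For polynomial $P$ there are no poles outside the annulus, as in Section 4. **The difference $T(x)$ is therefore a finite Laurent polynomial at every instanton number, which proves (1.1).**

The subtracted term is $O(1/x)$ at infinity. The degree bound of Section 4 thus applies to $T$. For $b\ge0$, so do the form (2.1) and the formula (4.6).

There are two simple checks. At $k=1$ there is no integral, and (1.1) follows directly from

$$S(\sigma/x)=1+\frac{\sigma(1-p)(1-q)/t}{x+x^{-1}-\sigma(t+t^{-1})}\,.$$

For the pure theory at $t=1$, the rational term becomes

$$
\mathfrak qZ\,\frac{x(1+x^2)}{(1-x^2)^2}\quad(N-\theta/\pi\ \text{odd}),\qquad \mathfrak qZ\,\frac{2x^2}{(1-x^2)^2}\quad(N-\theta/\pi\ \text{even}).
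$$

This is the spurious contribution found order by order in [11].

## 6 Multiple line defects

Now insert $L$ defects with fugacities $x_1,\dots,x_L$, and let $P$ be the physical polynomial. Give each defect its own regulator $s_i$, and remove the regulators one after another.

The other defects only multiply $P$ by rational functions, so (3.10) can be applied $L$ times. For $|x_i|>1/t$ the result is

$$
\begin{aligned}
Z^{1d/5d}(x_1,\dots,x_L)=\sum_{J\subset\{1,\dots,L\}}&\mathfrak q^{\delta|J|}\prod_{j\in J}c(x_j)\prod_{i\notin J,\ j\in J}S\Big(\frac{x_j}{tx_i}\Big)S\Big(\frac{x_ix_j}t\Big)\\
&\times\prod_{i<j\in J}\frac{S(x_ix_j/t)}{S(x_ix_j/t^3)}\left\langle\frac{\prod_{i\notin J}\mathcal Y(x_i)}{\prod_{j\in J}\mathcal Y(x_j/t^2)}\right\rangle .
\end{aligned}\tag{6.1}
$$

The factors of $S$ arise from $P(x/t)P(t/x)$ in $c$. When $i$ and $j$ both lie in $J$, the first step gives $S(x_i/(tx_j))S(x_ix_j/t)$. The second gives $1/[S(x_i/(tx_j))S(x_ix_j/t^3)]$.

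Formula (6.1) is symmetric in the defects, so the order of the limits is immaterial. It is the orthosymplectic counterpart of the higher $A_1$ *qq*-characters of [6].

We claim that the only poles in $(\mathbb C^*)^L$ are simple ones at $x_ix_j=t^{\pm2}$ and $x_i/x_j=t^{\pm2}$ for $i\ne j$, and for $Sp(N)$ at $x_i^2=t^{\pm2}$. Equivalently, with $[y]=y+1/y$,

$$
\prod_{i<j}\big([x_ix_j]-[t^2]\big)\big([x_i/x_j]-[t^2]\big)\prod_i\big([x_i^2]-[t^2]\big)^{\delta-1}\;Z^{1d/5d}(x_1,\dots,x_L)\tag{6.2}
$$

is a finite Laurent polynomial in the $x_i^{1/2}$. For unitary groups, the poles at $x_i/x_j=t^{\pm2}$ are familiar from [6,20].

By rationality and permutation symmetry, it suffices to find the poles in $x_1$ when the other $x_j$ are generic and $|x_j|>t^{-3}$. Group the terms of (6.1) according to $I=J\setminus\{1\}$. Apart from a factor independent of $x_1$, each group equals

$$
\prod_{j\in I}S\Big(\frac{x_j}{tx_1}\Big)S\Big(\frac{x_1x_j}t\Big)\;Z^{1d/5d}(x_1)\Big|_{P\to P_I},\qquad
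P_I(z)=P(z)\,\frac{\prod_{i\notin I,\ i>1}S(z/x_i)}{\prod_{j\in I}S(t^2z/x_j)}\,.\tag{6.3}
$$

The prefactor is invariant under $x_1\to1/x_1$ and is regular in the closed annulus. The function $P_I$ has no pole in $t^2\le|z|\le t^{-2}$, so Sections 4 and 5 apply. The sum therefore obeys (4.3) in $x_1$, and its only poles in the closed annulus are the simple $Sp(N)$ poles at $x_1^2=t^{\pm2}$.

For $|x_1|>1/t$ we read the poles off (6.1). They come only from $S(x_j/(tx_1))$ and $S(x_1/(tx_j))$, and are simple poles at $x_1=x_j$ and $x_1=t^{\pm2}x_j$. A symmetric function cannot have a simple pole at $x_1=x_j$, so that one cancels. The inversion $x_1\to1/x_1$ covers the remaining region, and the claim follows.

Each residue is a partition function with fewer defects. Let $x_1\to z/t$ and $x_2\to tz$. Only the terms with $1\notin J$ and $2\in J$ are singular, and in them $\mathcal Y(x_1)/\mathcal Y(x_2/t^2)\to1$. Each other defect $l$ contributes $S(z/x_l)S(zx_l)$, whether or not $l\in J$. Hence

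$$
\Big(1-\frac{x_2}{t^2x_1}\Big)Z^{1d/5d}\ \to\ \mathfrak q^\delta\gamma\,\nu(z)\,S(tz^2)S(z^2/t)\prod_{l>2}S(z/x_l)S(zx_l)\;Z^{1d/5d}(x_3,\dots,x_L)\,.\tag{6.4}
$$

For $Sp(N)$, let $x_1\to\sigma/t$ and apply (5.2) to (6.3). Each other defect contributes $S(\sigma/x_l)$, whether or not $l\in I$. Hence

$$
\Big(1-\frac1{t^2x_1^2}\Big)Z^{1d/5d}\ \to\ \mathfrak q\,\frac{\sigma^N\,t\,P(\sigma)}{1-t^2}\prod_{l>1}S(\sigma/x_l)\;Z^{1d/5d}(x_2,\dots,x_L)\,.\tag{6.5}
$$

The partition function with no defect is $Z$. Permutations and inversions of the $x_i$ give all the remaining residues.

## 7 Conclusion

We have determined the dependence on the defect masses of the $SO(N)$ and $Sp(N)$ line defect partition functions with fundamental matter, at all instanton numbers and general $\epsilon_{1,2}$. One defect gives a finite polynomial, after subtracting the term in (1.1) for $Sp(N)$. Several defects give the polynomial (6.2), with residues fixed recursively. Combined with (3.10), polynomiality is a two-term Dyson–Schwinger equation for each group, which refines the quantum Seiberg–Witten curves of [11].

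The $\mathcal N=1^*$ theories, and those with other rank-two tensor matter, remain open for these gauge groups. Their bulk matter already adds twisted hypermultiplets to the QM, so even the integral without a defect is not an average over the compact group. It would also be interesting to find an elliptic version of (3.8) for surface defects in six dimensions.
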